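# A short proof that Att-convex bipartite graphs are partial cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polat proved that a connected bipartite graph, finite or infinite, is a partial cube if and only if the set of attaching points of every copoint is convex. We give a short proof from the definitions. A violation of Djoković's convexity condition with minimum perimeter leads directly to a copoint whose set of attaching points is not convex. The proof uses no expansions or contractions and treats finite and infinite graphs together. It also shows directly that connected bipartite graphs with pre-hull number at most 1 are partial cubes.

## 1. Introduction

Throughout, $G$ is a connected bipartite graph, finite or infinite, with vertex set $V$ and distance $d$. The *interval* $I(x,y)$ is the set of vertices on geodesics (shortest paths) from $x$ to $y$. A set is *convex* if it contains $I(x,y)$ whenever it contains $x$ and $y$. The smallest convex set containing $S$ is $\operatorname{co}(S)$.

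A *copoint at* a vertex $x$ is a convex set $K$ that is maximal subject to $x\notin K$. The vertex $x$ is then an *attaching point* of $K$, and $\operatorname{Att}(K)$ is the set of all attaching points of $K$. The graph is *Att-convex* if $\operatorname{Att}(K)$ is convex for every copoint $K$. It has *pre-hull number at most 1* if

$$\operatorname{co}(K\cup\{x\})=\bigcup_{s,t\in K\cup\{x\}}I(s,t)$$

for every vertex $x$ and every copoint $K$ at $x$.

A *hypercube* has as vertices the finite subsets of some set, and the distance between $A$ and $B$ is $|A\triangle B|$. A *partial cube* is a graph that embeds isometrically in a hypercube.

**Theorem** (Polat [5, Theorem 3.2]). *A connected bipartite graph is a partial cube if and only if it is Att-convex.*

**Corollary** (Polat [5, Theorem 4.6]). *A connected bipartite graph with pre-hull number at most 1 is a partial cube.*

### Previous work

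Djoković [4] proved that $G$ is a partial cube if and only if, for every edge $ab$, the set of vertices closer to $a$ than to $b$ is convex. It is also known that $G$ is a partial cube if and only if $V\setminus K$ is convex for every copoint $K$; see Bandelt [2], Albenque and Knauer [1], and Chepoi [3] and his earlier work cited there. The Theorem concerns $\operatorname{Att}(K)$, which can be much smaller than $V\setminus K$. In a path, for example, it is a single vertex.

Polat and Sabidussi [7, Theorem 6.7] characterized partial cubes by Att-convexity together with a second condition: every vertex outside a copoint $K$ with a neighbour in $K$ is an attaching point of $K$. They left the statement of the Corollary open. Polat [5] removed the second condition, and his is the only previous proof of the Theorem that I know of.

Polat's proof uses seven auxiliary statements (3.5–3.11 in [5]) to transfer geodesics, convex sets, copoints and Att-convexity between a graph and its expansions. An induction on the number of vertices then settles the finite case. The infinite case takes two more lemmas and a second induction. The proof also quotes the Djoković–Winkler theorem [4, 8], the fact that expansions preserve partial cubes, and the characterization in [7].

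### What is new

The contribution is a shorter, self-contained proof of both statements at full strength. It works inside the single graph $G$ and quotes no result other than Zorn's lemma.

The new step is Lemma 2. It says that if a triple of vertices has smaller perimeter than every violation of Djoković's condition, then its convex hull contains no triple of larger perimeter than its own. A violation of minimum perimeter then yields the required copoint (Proposition 3).

The argument adapts some known ideas. Lemma 1 is a local form of Djoković's embedding argument [4]. Lemma 2 is modelled on the known fact that, in a partial cube, the convex hull of a connected subgraph uses no new coordinates (see [6, Section 2.4]); here we cannot assume that $G$ is a partial cube. Sums of pairwise distances also serve as the induction parameter in the infinite case of [5].

## 2. Notation

For an edge $ab$, let $W_{ab}=\{t\in V: d(a,t)<d(b,t)\}$. Since $G$ is bipartite, $d(a,t)$ and $d(b,t)$ always differ by exactly 1. Hence $W_{ab}$ and $W_{ba}$ partition $V$, and

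$$t\in W_{ab}\iff a\in I(b,t). \tag{1}$$

For any edges $ab$ and $xz$,

$$x\in W_{ab},\ z\in W_{ba}\quad\Longrightarrow\quad a\in W_{xz},\ \ b\in W_{zx},\ \ d(a,x)=d(b,z). \tag{2}$$

Indeed, $d(a,x)+1=d(b,x)\le d(b,z)+1=d(a,z)\le d(a,x)+1$, so equality holds throughout.

The *perimeter* of a triple of vertices, not necessarily distinct, is

$$p(u,v,w)=d(u,v)+d(v,w)+d(w,u).$$

A triple $(a,x,y)$ is **bad** if $a$ has a neighbour $b$ such that $x,y\in W_{ab}$ but $I(x,y)\not\subseteq W_{ab}$. A set $T\subseteq V$ is **clean** if there is no bad triple $(a,x,y)$ with $a,x,y\in T$. Here $b$ is not required to lie in $T$. A set is *connected* if it is nonempty and induces a connected subgraph.

A **labelling** of $T\subseteq V$ assigns to each $t\in T$ a finite set $\varphi(t)\subseteq T$ so that

$$|\varphi(s)\triangle\varphi(t)|=d(s,t)\qquad\text{for all } s,t\in T.$$

The elements that occur in labels are its *coordinates*. Distances are always measured in $G$, so a labelling of $V$ is an isometric embedding of $G$ in a hypercube.

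## 3. Two lemmas

**Lemma 1.** *Let $\varphi$ be a labelling of a connected clean set $T$, and let $xz$ be an edge with $x\in T$ and $z\notin T$. Then $\varphi$ extends to a labelling of $T\cup\{z\}$. If $T$ meets $W_{zx}$, no new coordinate is needed.*

*Proof.* If $T\subseteq W_{xz}$, put $\varphi(z)=\varphi(x)\cup\{z\}$.

Otherwise the connected set $T$ meets both $W_{xz}$ and $W_{zx}$, so it contains an edge $ab$ with $a\in W_{xz}$ and $b\in W_{zx}$. By (2), $x\in W_{ab}$ and $z\in W_{ba}$. Let $t\in T$.

- If $t\in W_{ab}\cap W_{zx}$, then $z\in I(x,t)\setminus W_{ab}$, so $(a,x,t)$ is bad.
- If $t\in W_{xz}\cap W_{ba}$, then $b\in I(a,t)\setminus W_{xz}$, so $(x,a,t)$ is bad.

Since $T$ is clean, it follows that $T\cap W_{xz}=T\cap W_{ab}$.

Write $\varphi(a)\triangle\varphi(b)=\{i\}$. The set $T\cap W_{ab}$ consists of the vertices whose labels agree with $\varphi(a)$ on the coordinate $i$, and it contains $x$. So $t\in T$ lies in $W_{xz}$ exactly when $\varphi(t)$ agrees with $\varphi(x)$ on $i$. Put $\varphi(z)=\varphi(x)\triangle\{i\}$. Then $|\varphi(z)\triangle\varphi(t)|$ is $d(x,t)+1$ if $t\in W_{xz}$, and $d(x,t)-1$ otherwise. In both cases it equals $d(z,t)$. ∎

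**Lemma 2.** *Let $m=p(u,v,w)$, and suppose that every bad triple has perimeter greater than $m$. Then $u,v,w$ lie in a convex set in which every triple has perimeter at most $m$.*

*Proof.* Join $u,v,w$ by three geodesics to form a closed walk of length $m$ starting at $u$. Any three vertices on this walk have perimeter at most $m$, so its vertex set $Z$ is clean. Put $\varphi(u)=\emptyset$ and apply Lemma 1 each time the walk reaches a new vertex. This gives a labelling of $Z$; let $X$ be its set of coordinates. Each step of the walk adds or removes exactly one coordinate. Each coordinate is added at least once and removed at least once, so $2|X|\le m$.

Among the connected sets $T\supseteq Z$ that have a labelling by subsets of $X$, choose one of maximum size. This is possible because $|T|\le 2^{|X|}$. Each coordinate contributes 0 or 2 to the perimeter of a triple in $T$, so every such triple has perimeter at most $2|X|\le m$. In particular, $T$ is clean.

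Suppose that a geodesic with both ends in $T$ leaves $T$. Let $z$ be its first vertex outside $T$, and let $x$ be the preceding vertex. The last vertex of the geodesic lies in $T\cap W_{zx}$. By Lemma 1, $T\cup\{z\}$ has a labelling by subsets of $X$, contrary to the choice of $T$. Hence $T$ is convex. ∎

## 4. Proofs of the Theorem and the Corollary

**Proposition 3.** *If $G$ is not a partial cube, then there are a copoint $K$ and a geodesic $x,x',\dots,y',y$ with $x,y\in\operatorname{Att}(K)$ and $x',y'\in K$ (possibly $x'=y'$).*

*Proof.* First, $G$ has a bad triple. Indeed, by Zorn's lemma there is a labelled connected set that is maximal under extension. If $V$ were clean, Lemma 1 would force this set to be $V$, and $G$ would be a partial cube.

Choose a bad triple $(a,x,y)$ of minimum perimeter. Take a neighbour $b$ of $a$ and a geodesic $P$ from $x$ to $y$ such that $x,y\in W_{ab}$ and $P$ meets $W_{ba}$. By the triangle inequality, replacing $x,y$ by the ends of a subpath of $P$ does not increase $p(a,x,y)$. So we may assume that $P=x,x',\dots,y',y$ has all its inner vertices in $W_{ba}$.

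By (2), $d(b,x')=d(a,x)$ and $d(b,y')=d(a,y)$. Also $d(x',y')=d(x,y)-2$, so

$$p(b,x',y')=p(a,x,y)-2.$$

By Lemma 2, some convex set $T$ contains $b,x',y'$ but does not contain all of $a,x,y$. On the other hand, (1) and (2) give

$$a\in I(b,x),\qquad x\in I(a,x'),\qquad a\in I(b,y),\qquad y\in I(a,y').$$

Therefore

$$\text{a convex set containing } b,x',y' \text{ contains all or none of } a,x,y. \tag{3}$$

Thus $a\notin T$. The union of a chain of convex sets is convex, so by Zorn's lemma $T$ extends to a copoint $K$ at $a$. By (3), $K$ is also a copoint at $x$ and at $y$. ∎

**Proof of the Theorem.** If $G$ is not a partial cube, Proposition 3 gives a copoint $K$ and a geodesic that joins two vertices of $\operatorname{Att}(K)$ and meets $K$. So $\operatorname{Att}(K)$ is not convex.

Conversely, let $G$ be isometrically embedded in a hypercube. Each $W_{ab}$ is obtained by fixing one coordinate, and a geodesic changes each coordinate at most once. Hence each $W_{ab}$ is convex.

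Let $K$ be a copoint at $x$, and put $D=\operatorname{co}(K\cup\{x\})$. Every convex set properly containing $K$ contains $x$, so $D$ is the smallest such set. Hence $\operatorname{Att}(K)=D\setminus K$, which is convex if $K=\emptyset$.

If $K\neq\emptyset$, the connected set $D$ contains an edge $ab$ with $a\in K$ and $b\in\operatorname{Att}(K)$. We have $K\subseteq W_{ab}$, since a vertex $t\in K\cap W_{ba}$ would give $b\in I(a,t)\subseteq K$. As $K$ is a copoint at $b$, it follows that $K=W_{ab}$. Therefore $\operatorname{Att}(K)=D\cap W_{ba}$, which is convex. ∎

**Proof of the Corollary.** Suppose that $G$ has pre-hull number at most 1 and is not a partial cube. Take $K,x,y,y'$ as in Proposition 3. Since $K$ is a copoint at $y$, we have $y\in\operatorname{co}(K\cup\{x\})$. As $K$ is convex and $y\notin K\cup\{x\}$, the hypothesis gives $y\in I(x,k)$ for some $k\in K$. Together with $y'\in I(x,y)$, this yields $y\in I(y',k)\subseteq K$, a contradiction. ∎
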